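\documentclass{amsart}

\usepackage{a4wide,latexsym,amssymb,amsthm,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\theoremstyle{remark}
\newtheorem{remark}{Remark}

\def\nt{\widetilde{\nabla}}
\def\M{\widetilde{M}}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\E{\mathbb{E}}
\def\H{\mathbb{H}}
\def\S{\mathbb{S}}
\def\cL{\mathcal{L}}
\def\cR{\mathcal{R}}
\def\hh{\hat{h}}
\def\hf{\hat{f}}
\def\hW{\widehat{W}}
\def\la{\langle}
\def\ra{\rangle}

\begin{document}

\title{Higher order parallel submanifolds of real space forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the submanifolds of Euclidean spaces, spheres and hyperbolic spaces whose second fundamental form satisfies $\nabla^k\alpha=0$, for every order $k$, every dimension and every codimension. Locally, they are precisely the extrinsic products of parallel submanifolds, curves with polynomial curvature vector and Hopf-cylinders over spherical curves with polynomial geodesic curvature. This extends the theorem of Ferus on parallel submanifolds to all orders. In particular, an irreducible higher order parallel submanifold of dimension at least three is parallel. As an application, we classify the higher order parallel Lagrangian submanifolds of complex projective spaces.
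\end{abstract}

\maketitle

\section{Introduction}

A submanifold of a Riemannian manifold is called parallel if its second fundamental form $\alpha$ satisfies $\nabla\alpha=0$. This is the extrinsic counterpart of local symmetry. By a fundamental theorem of Ferus \cite{F1}, \cite{F2}, the parallel submanifolds of Euclidean space are built from affine subspaces and symmetric $R$-spaces. The corresponding classification in all real space forms is due to Backes and Reckziegel \cite{BR} and Takeuchi \cite{Tak}.\medskip

A submanifold is called \emph{$k$-parallel}, or \emph{higher order parallel}, if $\nabla^k\alpha=0$. The intrinsic version of this condition gives nothing new, because $\nabla^kR=0$ implies $\nabla R=0$ on a Riemannian manifold. The extrinsic version does, as the Cornu spiral shows. Its study goes back to Mirzoyan, Lumiste and Dillen, see \cite{L4} for an account, and the basic problem is to find the analogue of the theorem of Ferus.\medskip

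Dillen solved this problem for hypersurfaces of real space forms in \cite{D1}, \cite{D2} and \cite{D3}. Apart from parallel hypersurfaces, he found curves with polynomial curvature, Euclidean cylinders over them and Hopf-cylinders in $\S^3$. Van der Veken \cite{V} proved that Hopf-cylinders also account for all non-parallel examples in the three-dimensional homogeneous spaces with four-dimensional isometry group. In higher codimension, Lumiste treated the order $k=2$ for submanifolds of dimension at most three or with flat normal connection, see \cite{L1}, \cite{L2} and \cite{L3}. The strongest general result is the splitting theorem of Kath and Nagy \cite{KN}: a higher order parallel submanifold of a real space form is locally a product of a parallel submanifold and a flat one with flat normal connection. It leaves the flat factor undetermined, and all non-parallel behaviour takes place in that factor.\medskip

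In this article we solve the problem in real space forms for all orders, dimensions and codimensions (Theorem \ref{main}). We show that every higher order parallel submanifold is locally an extrinsic product of a parallel submanifold, curves and Hopf-cylinders. Thus the Hopf-cylinders in $\S^3$ are the only irreducible non-parallel examples of dimension greater than one. The result also yields the higher order parallel Lagrangian submanifolds of $\C P^n$ (Theorem \ref{lagr}).\medskip

The main work is to determine the flat factor (Proposition \ref{flat}), which amounts to finding all polynomial solutions of an integrable system of partial differential equations. We follow a geodesic along which the second fundamental form grows as fast as possible. After the largest principal normal is removed, the second fundamental form converges along this geodesic to a polynomial solution in one variable less. We then compare the expansions at infinity in two different directions, and show that a factor of the limit is already a factor of the original submanifold.

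\section{Examples of higher order parallel submanifolds}

We denote by $\M^N(c)$ the complete, simply connected real space form of curvature $c$. The symbol $\nabla$ stands for the connection induced by the Levi Civita connection and the normal connection on any tensor bundle of a submanifold.

\subsection{Parallel submanifolds}
These are $k$-parallel for every $k\geq1$. In $\E^N$ they are locally the products of an affine subspace and standardly embedded symmetric $R$-spaces \cite{F1}, \cite{F2}. For the lists in spheres and hyperbolic spaces we refer to \cite{BR} and \cite{Tak}. Our proofs do not use these classifications.

\subsection{Polynomial spirals}
Let $\varphi_1,\ldots,\varphi_{N-1}$ be real polynomials. Up to congruence, there is a unique unit speed curve in $\M^N(c)$ with an orthonormal frame $T,\xi_1,\ldots,\xi_{N-1}$, where $T$ is the velocity, such that
$$\nt_TT=\sum_\beta\varphi_\beta(s)\,\xi_\beta,\qquad \nt_T\xi_\beta=-\varphi_\beta(s)\,T.$$
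We call it a \emph{polynomial spiral}, and its \emph{degree} is the largest degree of the $\varphi_\beta$. The $\xi_\beta$ form a parallel normal frame. Hence a curve is $k$-parallel if and only if it is part of a polynomial spiral of degree at most $k-1$.

\subsection{Hopf-cylinders}\label{hopf}
Consider the inverse image of a curve under the Hopf-fibration $\S^3(\tau^2)\to\S^2(4\tau^2)$. This surface is flat. It has Euclidean coordinates $(s,v)$, with $s$ the arc length of the curve, in which the shape operator is
$$\left(\begin{array}{cc}\varphi(s)&\tau\\ \tau&0\end{array}\right).$$
Here $\varphi$ is the geodesic curvature of the curve, up to sign, see \cite{D2} or \cite{V}. Now place $\S^3(\tau^2)$ in $\M^N(c)$ as a totally umbilical submanifold with mean curvature vector $\eta$. The second fundamental form of the surface becomes
\begin{equation}\label{H}
(ds^2+dv^2)\,\eta+\left(\varphi(s)\,ds^2+2\tau\,ds\,dv\right)\xi,\qquad \|\xi\|=1,\quad \la\xi,\eta\ra=0,\quad \tau^2=c+\|\eta\|^2>0,
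\end{equation}
where $\xi$ and $\eta$ are parallel normal fields. If $\varphi$ is a polynomial, we speak of a \emph{polynomial Hopf-cylinder} of degree $\deg\varphi$. It is $k$-parallel if and only if its degree is at most $k-1$.

Conversely, suppose that a flat surface with flat normal connection has second fundamental form \eqref{H}. By the fundamental theorem of submanifolds, it is locally congruent to such a Hopf-cylinder.

\subsection{Extrinsic products}
There are three standard embeddings of a product $Q_1\times\cdots\times Q_r$ of real space forms in a real space form:
\begin{gather*}
\E^{N_1}\times\cdots\times\E^{N_r}=\E^{N_1+\cdots+N_r},\\
\S^{N_1}(c_1)\times\S^{N_2}(c_2)\times\cdots\times\S^{N_r}(c_r)\subset\S^{N_1+\cdots+N_r+r-1}(\bar c),\\
\H^{N_1}(c_1)\times\S^{N_2}(c_2)\times\cdots\times\S^{N_r}(c_r)\subset\H^{N_1+\cdots+N_r+r-1}(\bar c).
\end{gather*}
The last two are the obvious inclusions of quadrics, with $1/\bar c=\sum1/c_i$, and circles are allowed as factors. An \emph{extrinsic product} of isometric immersions $F_i:M_i\to Q_i$ is the map $F_1\times\cdots\times F_r$, followed by a standard embedding and then by a totally umbilical embedding in $\M^N(c)$ with parallel mean curvature vector. The latter may be the identity, and we allow $r=1$.

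The second fundamental form of $Q_1\times\cdots\times Q_r$ in $\M^N(c)$ is $\sum g_iH_i$, where $g_i$ is the metric of $Q_i$ and the $H_i$ are parallel normal fields. So, if $\alpha_i$ is the second fundamental form of $F_i$, that of the extrinsic product satisfies
\begin{equation}\label{prod}
\alpha=\sum_i(\alpha_i+g_iH_i),\qquad \nabla^l\alpha=\sum_i\nabla^l\alpha_i\quad(l\geq1).
\end{equation}
In particular, an extrinsic product is $k$-parallel if and only if all its factors are. Extrinsic products are recognized by the following theorem of Moore and Molzan, see also \cite[Chapter 8]{DT}.

\begin{theorem}\label{moore} \cite{Moo}, \cite{Mol}
Let $F:M_1\times\cdots\times M_r\to\M^N(c)$ be an isometric immersion of a connected Riemannian product. Suppose that $\alpha(X,Y)=0$ whenever $X$ and $Y$ are tangent to different factors. Then $F$ is an extrinsic product. If $c=0$, it is a product of immersions in mutually orthogonal affine subspaces.
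\end{theorem}

\section{Submanifolds immersed in real space forms}

Let $M$ be a submanifold of $\M^N(c)$, with curvature tensor $R$, normal curvature tensor $R^\perp$ and shape operators $S_\zeta$. The equation of Codazzi says that $\nabla\alpha$ is totally symmetric. By the equation of Gauss, $R(X,Y)=0$ if and only if $h=\alpha$ satisfies
\begin{equation}\label{G}
\la h(X,Z),h(Y,Z')\ra+c\la X,Z\ra\la Y,Z'\ra=\la h(Y,Z),h(X,Z')\ra+c\la Y,Z\ra\la X,Z'\ra
\end{equation}
for all $Z$ and $Z'$. The equation of Ricci reads $\la R^\perp(X,Y)\zeta,\eta\ra=\la[S_\zeta,S_\eta]X,Y\ra$. Hence $R^\perp(X,Y)=0$ if and only if $h=\alpha$ satisfies
\begin{equation}\label{Ri}
\sum_i h(X,e_i)\wedge h(Y,e_i)=0,
\end{equation}
where $\{e_i\}$ is an orthonormal tangent basis. The submanifold is \emph{semi-parallel} if
\begin{equation}\label{semi}
R^\perp(X,Y)\alpha(Z,Z')=\alpha(R(X,Y)Z,Z')+\alpha(Z,R(X,Y)Z').
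\end{equation}

We fix $c$ from now on. Let $V$ and $W$ be Euclidean vector spaces. A polynomial map $f:V\to W$ will be called a \emph{solution} if its Hessian $h$ satisfies \eqref{G} and \eqref{Ri} at every point, for all $X,Y\in V$.\medskip

The next lemma shows how solutions arise. It is a form of the reduction of Kath and Nagy \cite{KN}, and we include a proof of the version that we need. We use the theorem of Tanno \cite{Tan} that a Riemannian manifold, complete or not, with $\nabla^lR=0$ for some $l\geq1$ is locally symmetric.

\begin{lemma}\label{reduction}
A $k$-parallel submanifold $M$ of $\M^N(c)$ is locally a Riemannian product $M_0\times U$. Here $U$ is open in a Euclidean vector space $V$, and at each point $V$ is the common kernel of the operators $R(X,Y)$. Moreover:
\begin{itemize}
\item[(a)] $\nabla_X\alpha=0$ and $\nabla_X(\nabla\alpha)=0$ for $X$ tangent to $M_0$;
\item[(b)] $M$ is semi-parallel;
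\item[(c)] $R(X,Y)=0$ and $R^\perp(X,Y)=0$ for $X\in V$ and arbitrary $Y$;
\item[(d)] in a parallel normal frame along a slice $\{x\}\times U$, the restriction $h$ of $\alpha$ to $V\times V$ is the Hessian of a solution.
\end{itemize}
\end{lemma}

\noindent\emph{Proof.} The equation of Gauss gives $\nabla^{2k-1}R=0$, so $M$ is locally symmetric. Its de Rham decomposition gives the product $M_0\times U$.

(a) Let $\sigma$ be a section of a Riemannian vector bundle with metric connection over $M_0$, and suppose that $\nabla^2\sigma=0$. The Hessian of $\|\sigma\|^2$ is $2\la\nabla_X\sigma,\nabla_Y\sigma\ra$, which is parallel. Therefore all curvature operators of $M_0$ annihilate the gradient of $\|\sigma\|^2$. This gradient must then vanish, so the Hessian vanishes and $\nabla\sigma=0$. By descending induction, $\nabla^l\sigma=0$ implies $\nabla\sigma=0$ for any $l\geq 2$. We apply this to $\alpha$ and $\nabla\alpha$ along the totally geodesic slices $M_0\times\{u\}$.

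(b) Let $\bar R$ be the curvature of the bundle of which $\alpha$ is a section. By (a), $\bar R(X,Y)\alpha=0$ if $X$ is tangent to $M_0$. For constant fields $X,Y\in V$ we have $\bar R(X,Y)=[\nabla_X,\nabla_Y]$, and hence $\bar R(X,Y)^k\alpha=0$. Since $\bar R(X,Y)$ is skew-symmetric at every point, it follows that $\bar R(X,Y)\alpha=0$. This proves \eqref{semi}.

(c) Let $X\in V$. Then $R(X,Y)=0$, so $R^\perp(X,Y)$ annihilates the values of $\alpha$ by \eqref{semi}. By the equation of Ricci, it also annihilates the normal vectors orthogonal to these values.

(d) A parallel normal frame along the slice exists by (c). In this frame $h$ is polynomial, since $\nabla^k\alpha=0$. It is a Hessian by the equation of Codazzi, and it satisfies \eqref{G}.

To check \eqref{Ri} at a point, let $\zeta$ lie in the span of the values of $h$ at that point. By \eqref{semi}, $R^\perp(X,Y)\zeta=0$ for all $X,Y$, so $S_\zeta$ commutes with all shape operators. Taking the inner product of \eqref{semi} with $\zeta$, we see that $S_\zeta$ also commutes with all $R(X,Y)$. Thus the operators $S_\zeta$ preserve $V$ and their restrictions to $V$ commute. This is \eqref{Ri} for $h$. Being polynomial identities, \eqref{G} and \eqref{Ri} hold on all of $V$.
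\hfill$\square$\medskip

Hopf-cylinders enter the classification through the following piece of linear algebra.

\begin{lemma}\label{separation}
Let $e_1$ be a unit vector in a Euclidean vector space and let
$$h_s(X,Y)=h_0(X,Y)+\la e_1,X\ra\la e_1,Y\ra\,\gamma(s)$$
be a family of symmetric bilinear forms with values in $W$, where $\gamma$ is a non-constant polynomial. Suppose that every $h_s$ satisfies \eqref{G} and \eqref{Ri} for $X=e_1$ and all $Y$. Then one of the following holds:
\begin{itemize}
\item[(i)] $h_s(e_1,Y)=0$ for all $Y\perp e_1$;
\item[(ii)] there is a unit vector $e_2\perp e_1$ such that $V_0=\mathrm{span}\{e_1,e_2\}$ satisfies $h_s(V_0,V_0^\perp)=0$, and $h_s$ has the form \eqref{H} on $V_0$, with $\xi$ and $\eta$ constant and $ds$, $dv$ dual to $e_1$, $e_2$.
\end{itemize}
\end{lemma}

\noindent\emph{Proof.} Let $\xi$ be the unit vector in the direction of some $\gamma(s)-\gamma(s')\neq0$. Subtracting the equations for $s$ and $s'$ gives
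$$\la h_s(Y,Z),\xi\ra=0,\qquad \xi\wedge h_s(e_1,Y)=0\qquad\text{for }Y,Z\perp e_1.$$
If (i) fails, we can therefore write $h_s(e_1,Y)=\tau\la e_2,Y\ra\,\xi$ for $Y\perp e_1$, with $\tau\neq0$ and a unit vector $e_2\perp e_1$. Equation \eqref{Ri} becomes
$$\xi\wedge\left(h_s(Y,e_2)-\la e_2,Y\ra\,h_s(e_1,e_1)\right)=0.$$
For $Y\perp V_0$, the vector $h_s(Y,e_2)$ is thus both parallel and orthogonal to $\xi$, so it vanishes. For $Y=e_2$, we get $h_s(e_1,e_1)=\eta+\varphi(s)\xi$ with $\eta=h_s(e_2,e_2)\perp\xi$. Finally, \eqref{G} gives $\tau^2=c+\|\eta\|^2$.
\hfill$\square$

\section{Flat submanifolds with flat normal connection}

Let $f:V\to W$ be a solution with Hessian $h$. A subspace $V_0\subseteq V$ is called a \emph{block} if $h(V_0,V_0^\perp)$ vanishes identically and one of the following holds:
\begin{itemize}
\item $V_0$ is a line, so that $h=\gamma(s)\,ds^2$ on $V_0$, with $s$ a unit linear coordinate on $V_0$;
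\item $V_0$ is a plane with orthonormal linear coordinates $(s,v)$, on which $h$ has the form \eqref{H}, with $\xi$ and $\eta$ constant and $\varphi$ not constant.
\end{itemize}
In both cases we call $s$ the \emph{parameter} of the block. The aim of this section is to prove that $V$ is an orthogonal sum of blocks.

\subsection{Commuting operators}
We first write \eqref{G} and \eqref{Ri} as a commutation relation, as in the theory of curved flats of Ferus and Pedit \cite{FP}. Equip $\hW=\R\oplus W$ with the possibly indefinite or degenerate form
$$\la(a,\zeta),(b,\eta)\ra=c\,ab+\la\zeta,\eta\ra.$$
For a linear map $L:V\to\hW$, define $L^T:\hW\to V$ by $\la L^T\zeta,X\ra=\la\zeta,LX\ra$, and put
$$L^\sharp:V\oplus\hW\to V\oplus\hW:(X,\zeta)\mapsto(L^T\zeta,LX).$$
This operator is self-adjoint. We write $\xi\otimes e$ for the map $X\mapsto\la e,X\ra\xi$.

We may assume that $f$ has no affine part. Put
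$$\hf(u)=\left(\tfrac12\|u\|^2,f(u)\right),\qquad \hh=\mathrm{Hess}\,\hf,\qquad \Phi=(d\hf)^\sharp.$$
Then $\partial_X\Phi=\hh(X,\cdot)^\sharp$, and \eqref{G} and \eqref{Ri} together are equivalent to
\begin{equation}\label{comm}
[\partial_X\Phi,\partial_Y\Phi]=0.
\end{equation}
If $(e,\xi)$ is a common eigenvector of the operators $\partial_X\Phi$, with eigenvalues $\lambda(X)$, the symmetry of $\hh$ gives
\begin{equation}\label{eig}
\hh(X,e)=\lambda(X)\,\xi,\qquad \la\hh(X,Y),\xi\ra=\lambda(X)\la e,Y\ra=\lambda(Y)\la e,X\ra.
\end{equation}
We will also use \eqref{comm} and \eqref{eig} at complex points and for formal series, with all forms extended bilinearly.

\begin{lemma}\label{euler}
Let $L:V\to\mathrm{Hom}(V,W)$ be a polynomial map which is homogeneous of positive weight for some positive weights on the coordinates. Suppose that the partial derivatives of $L^\sharp$ commute. Then all coefficients of the polynomial $L^\sharp$ commute.

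If moreover $L=dg$, with $g$ homogeneous of degree $D+1$, then there are orthonormal vectors $e_i\in V$, orthonormal vectors $\xi_i\in W$ and constants $a_i>0$ such that
$$L(u)=\sum_i a_i\la e_i,u\ra^D\,\xi_i\otimes e_i.$$
\end{lemma}

\noindent\emph{Proof.} We regard $L^\sharp$ as a symmetric operator on the Euclidean space $V\oplus W$. By Euler's identity, it commutes with its partial derivatives. On a ball where the number of distinct eigenvalues is maximal, it has a smooth spectral decomposition $L^\sharp=\sum\lambda_i\Pi_i$. For $i\neq j$,
$$0=\Pi_i\,(dL^\sharp)\,\Pi_j=(\lambda_j-\lambda_i)\,\Pi_i\,d\Pi_j.$$
Hence $(1-\Pi_j)\,d\Pi_j=0$, so the orthogonal projections $\Pi_j$ are constant. The values of $L^\sharp$ on the ball therefore commute, and they span the same space as the coefficients.

The reflection $(X,\zeta)\mapsto(X,-\zeta)$ anticommutes with $L^\sharp$. It thus interchanges the common eigenspaces belonging to eigenvalue functions $x$ and $-x$. Choose one eigenspace from each pair with $x\not\equiv0$, and take orthogonal bases of the chosen eigenspaces, consisting of vectors $(e_i,\xi_i)$ of length $\sqrt2$. These vectors are orthogonal to all $(e_j,-\xi_j)$, so $\{e_i\}$ and $\{\xi_i\}$ are orthonormal, and $L=\sum x_i\,\xi_i\otimes e_i$. If $L=dg$, the gradient of $\la g,\xi_i\ra$ is $x_ie_i$. So $x_i$ only depends on $\la e_i,u\ra$. Changing the sign of $\xi_i$ if necessary, we obtain the stated form.
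\hfill$\square$\medskip

We will work in two rings of formal series. Each is an integral domain, obtained by completing a ring of real Laurent polynomials with respect to a discretely valued degree, so that the degrees of the terms of a series tend to $-\infty$. In such a ring, the usual perturbation theory of a simple eigenvalue takes the following form.

\begin{lemma}\label{hensel}
Let $e_0\in V$ and $\xi_0\in W$ be unit vectors and let $m$ be an invertible monomial. Let $L$ be a matrix of series such that $L/m-\xi_0\otimes e_0$ only has terms of negative degree. Then $L^\sharp$ has a unique eigenvector $(e,\xi)$ which differs from $(e_0,\xi_0)$ by terms of negative degree and satisfies $\la e,e\ra=\la\xi,\xi\ra=1$. It is an eigenvector of every operator commuting with $L^\sharp$. Its entries lie in every closed unital subalgebra which contains the entries of $L/m$.
\end{lemma}

\noindent\emph{Proof.} The operator $(\xi_0\otimes e_0)^\sharp$ has the simple eigenvalue $1$, with eigenvector $(e_0,\xi_0)$. By Hensel's lemma, this lifts to a simple eigenvalue of $L^\sharp/m$ and an eigenvector $(e,\xi)$, unique up to a factor. Both are power series in the entries of $L/m-\xi_0\otimes e_0$. The vector $(e,-\xi)$ belongs to the opposite eigenvalue, so it is orthogonal to $(e,\xi)$. Thus $\la e,e\ra=\la\xi,\xi\ra$, and we normalize by means of the binomial series.
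\hfill$\square$

\subsection{The limit along a geodesic}\label{setup}
Until Proposition \ref{flat}, we assume that $n=\dim V\geq2$ and that $f$ has degree $D+1\geq3$. The terms of highest degree in \eqref{comm} show that Lemma \ref{euler} applies to the part of degree $D$ of $df$. Let $e_1$, $\xi_1$ and $a_1$ be as in that lemma, and put $V'=e_1^\perp\subset V$ and $W'=\xi_1^\perp\subset W$. We use orthonormal coordinates $t=u_1$ and $u'=(u_2,\ldots,u_n)$, with basis $e_1,\ldots,e_n$.

Let $\cL=\R[u']((t^{-1}))$ be the ring of Laurent series in $t^{-1}$ whose coefficients are polynomials in $u'$. We write $O(t^q)$ for a series of degree at most $q$ in $t$. By the choice of $e_1$,
\begin{equation}\label{top}
\hh=a_1D\,t^{D-1}\,dt^2\,\xi_1+O(t^{D-2}).
\end{equation}
Lemma \ref{hensel}, applied to $\partial_t\Phi$, gives a common eigenvector $(e,\xi)=(e_1,\xi_1)+O(t^{-1})$ of all $\partial_X\Phi$. By \eqref{eig}, the eigenvalues are $\lambda(X)=\kappa\la e,X\ra$, with $\kappa=a_1D\,t^{D-1}+O(t^{D-2})$. We define $r$ by
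\begin{equation}\label{defr}
\hh(X,Y)=\kappa\la e,X\ra\la e,Y\ra\,\xi+r(X,Y).
\end{equation}
Then $r(e,\cdot)=0$, $\la r,\xi\ra=0$ and $r=O(t^{D-2})$. Moreover,
\begin{equation}\label{rsharp}
r(X,\cdot)^\sharp=\partial_X\Phi-\lambda(X)\,(\xi\otimes e)^\sharp.
\end{equation}
Here $(\xi\otimes e)^\sharp$ is the difference of the orthogonal projections on the eigenvectors $(e,\xi)$ and $(e,-\xi)$. Hence all the operators $r(X,\cdot)^\sharp$ and $\partial_Y\Phi$ commute with each other.

\begin{lemma}\label{limit}
There is a solution $f_\infty:V'\to W'$ such that $r=\hh_\infty+O(t^{-1})$. Here $\hh_\infty$ is the Hessian of $\hf_\infty=(\frac12\|u'\|^2,f_\infty)$, regarded as a function on $V$ which does not depend on $t$.
\end{lemma}

\noindent\emph{Proof.} The $\R$-component of $\kappa\xi=\hh(e,e)$ is $1$. So the $\R$-component of $r(X,Y)$ is $\la X,Y\ra-\la e,X\ra\la e,Y\ra$. We can therefore write
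$$r=t^qK(u')+O(t^{q-1}),\qquad K\neq0,\quad 0\leq q\leq D-2.$$
Note that $K(e_1,\cdot)=0$ and $\la K,\xi_1\ra=0$.

Let $X,Y,Z$ be taken from the fields $e_j-\la e_j,e\ra e=e_j+O(t^{-1})$, $j\geq2$, which span $e^\perp$. By \eqref{defr}, the identity $(\nabla_e\hh)(X,Y)=(\nabla_X\hh)(e,Y)$ reads
\begin{equation}\label{cod}
(\nabla_er)(X,Y)=\kappa\la\nabla_Xe,Y\ra\,\xi-r(\nabla_Xe,Y).
\end{equation}
The derivation $\nabla_e$ lowers the degree in $t$ by at least one, so $\nabla_e\xi=O(t^{-2})$. The inner product of \eqref{cod} with $\xi$ gives
$$\kappa\la\nabla_Xe,Y\ra=-\la r(X,Y),\nabla_e\xi\ra=O(t^{q-2}).$$
Hence $\nabla_Xe=O(t^{q-D-1})=O(t^{-3})$. In particular, the coefficient $b$ of $t^{-1}$ in $e$ is a constant vector.

The right-hand side of \eqref{cod} is now seen to be $O(t^{q-2})$. The coefficient of $t^{q-1}$ on the left-hand side yields $qK+\partial_bK=0$. Since $\partial_b$ lowers the degree of a polynomial, we conclude that $q=0$.

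Finally, $(\nabla_Xr)(Y,Z)=(\nabla_X\hh)(Y,Z)$ is totally symmetric. Its coefficient of $t^0$ shows that $K$ is the Hessian of a polynomial map on $V'$, and we may take this map of the form $(\frac12\|u'\|^2,f_\infty)$ with $f_\infty$ valued in $W'$. The operators $K(X,\cdot)^\sharp$ commute because the $r(X,\cdot)^\sharp$ do. So $f_\infty$ is a solution.
\hfill$\square$

\subsection{The leading part}
We give $t$ the weight $1$ and each of $u_2,\ldots,u_n$ the weight $\rho$. The \emph{weight} of a polynomial is the largest weight of its monomials, and its \emph{leading part} is the sum of the terms of that weight. For differential forms, $dt$ and $du_j$ have the same weights as $t$ and $u_j$.

We choose $\rho$ as large as possible such that $d\hf$ has weight $D$. Since $d\hf$ has degree $D$ and has $u_2$ among its entries, $\rho$ is a rational number with $1\leq\rho\leq D$. By maximality, the leading part of $d\hf$ depends on $u'$.

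\begin{lemma}\label{leading}
Suppose that $\rho<D$. Then $D'=D/\rho$ is an integer. For suitable orthonormal coordinates on $V'$, the leading part of $d\hf$ is
\begin{equation}\label{lead}
a_1t^D\,\xi_1\otimes e_1+\sum_{j\in J}a_ju_j^{D'}\,\xi_j\otimes e_j,
\end{equation}
where $J$ is a non-empty set of indices $j\geq 2$, the $a_j$ are positive and the $\xi_j\in W'$ are orthonormal.
\end{lemma}

\noindent\emph{Proof.} Denote the components of $\hf$ by $f^\beta$, where $f^0=\frac12\|u\|^2$, $f^1=\la f,\xi_1\ra$ and the others refer to an orthonormal basis of $W'$. We write
$$f_i^\beta=\partial_if^\beta,\qquad y_j=f^1_j\quad(j\neq1),\qquad z^\beta=f^\beta_1\quad(\beta\neq1).$$
Let $L$ be the leading part of $d\hf$. As $\rho<D$, it takes values in $\mathrm{Hom}(V,W)$. By \eqref{comm} and Lemma \ref{euler}, all coefficients of $L^\sharp$ commute with $a_1(\xi_1\otimes e_1)^\sharp$, which is the coefficient of $t^D$. Thus
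$$L=P\,\xi_1\otimes e_1+L',$$
where $P=a_1t^D+\cdots$ is a polynomial and $L'$ takes values in $\mathrm{Hom}(V',W')$. In other words, all $y_j$ and $z^\beta$ have weight less than $D$.

Put $\delta=D+1-\rho$, so that $1<\delta\leq D$. From $\partial_tf^\beta_j=\partial_jz^\beta$ we obtain that
\begin{equation}\label{small}
f^\beta_j(t,u')-f^\beta_j(0,u')\ \text{ has weight less than }\delta\qquad(\beta\neq1,\ j\neq1).
\end{equation}
So $L'$ does not depend on $t$. It is either zero, or the differential of a homogeneous polynomial map of degree $D'+1$ on $V'$. By Lemma \ref{euler}, we may choose the bases such that
$$L'=\sum_{j\in J}x_j\,\xi_j\otimes e_j,\qquad x_j=a_ju_j^{D'}.$$
It remains to prove that $J$ is not empty and that $P=a_1t^D$.

\vskip.05in\emph{Step 1: $J$ is not empty.} Suppose that $L'=0$. Then $P$ depends on $u'$. We claim that there is a complex point $(t_0,u_0')$ at which $\partial_tP=0$ and $P\neq0$. Otherwise, for each $u'$, all critical points of $P(\cdot,u')$ would be roots, so this polynomial would have only one distinct root. By \eqref{top} and homogeneity, the coefficient of $t^{D-1}$ in $P$ vanishes. That root would thus be $0$, and $P=a_1t^D$, a contradiction.

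By Euler's identity, $\partial_jP(t_0,u_0')\neq0$ for some $j\geq2$. As $\varepsilon\to0^+$, the polynomials
$$\Phi_\varepsilon(t,u')=\varepsilon^D\,\Phi(\varepsilon^{-1}t,\varepsilon^{-\rho}u')$$
converge to $P\,(\xi_1\otimes e_1)^\sharp$. Fix $u'=u_0'$ and let $t$ vary in a small complex disc around $t_0$. For small $\varepsilon$, the operator $\partial_j\Phi_\varepsilon$ has a simple non-zero eigenvalue close to $\partial_jP$. There is a corresponding eigenvector $(e_\varepsilon,\xi_\varepsilon)$ which is holomorphic in $t$ and converges uniformly to $(e_1,\xi_1)$.

By \eqref{comm}, this is a common eigenvector of the operators $\partial_X\Phi$ at the point $(\varepsilon^{-1}t,\varepsilon^{-\rho}u_0')$. By \eqref{eig}, its eigenvalues $\lambda_\varepsilon(X)$ satisfy
$$\lambda_\varepsilon(e_1)\la e_\varepsilon,e_j\ra=\lambda_\varepsilon(e_j)\la e_\varepsilon,e_1\ra\neq0.$$
Hence the holomorphic functions $\varepsilon^{D-1}\lambda_\varepsilon(e_1)$ have no zeros in the disc. But they converge uniformly to $\partial_tP(\cdot,u_0')$, which has an isolated zero at $t_0$. This contradicts the theorem of Hurwitz. So $J$ is not empty, and $D'$ is an integer with $D'\geq2$.

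\vskip.05in\emph{Step 2: $P=a_1t^D$.} Consider an entry $f^\beta_j$ with $\beta\neq1$ and $j\neq1$ which is not one of the $f^j_j$, $j\in J$. Then $f^\beta_j(0,u')$ has degree at most $D'-1$, and hence weight at most $D-\rho$. By \eqref{small}, every such entry has weight less than $\delta$.

Fix $j\geq2$. Among the equations \eqref{G} and \eqref{Ri} are
$$c\,df^0_1\wedge df^0_j+\sum_{\beta\geq1}df^\beta_1\wedge df^\beta_j=0\qquad\text{and, if }j\in J,\qquad\sum_idf^1_i\wedge df^j_i=0.$$
Let $\equiv$ denote equality up to terms of weight less than $D+\delta$. For $j\notin J$, the first equation gives $df^1_1\wedge dy_j\equiv0$. For $j\in J$, the two equations give
$$df^1_1\wedge dy_j+dz^j\wedge df^j_j\equiv0,\qquad df^1_1\wedge dz^j+dy_j\wedge df^j_j\equiv0,$$
and therefore $d(f^1_1\mp f^j_j)\wedge d(y_j\pm z^j)\equiv0$.

Put $w_\pm=y_j\pm z^j$ if $j\in J$. If $j\notin J$, put $w_\pm=y_j$ and $x_j=0$. Suppose that $w_\pm$ has weight $\ell\geq\delta$, and recall that $\ell<D$. Then its leading part $\bar w$ and the polynomial $G=P\mp x_j$ satisfy $dG\wedge d\bar w=0$. Contraction with the weighted Euler field gives
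$$D\,G\,d\bar w=\ell\,\bar w\,dG.$$
The $dt$-component shows that $\bar w$ has degree $\ell$ in $t$. So $\ell$ is an integer and $\bar w^D/G^\ell$ is constant. By unique factorization, there is a polynomial $Q$, monic in $t$, such that
\begin{equation}\label{power}
P\mp x_j=a_1Q^m,\qquad \bar w=\mathrm{const}\cdot Q^l,\qquad 1\leq l<m.
\end{equation}

If $j\in J$, this cannot happen for both signs. Indeed, fix $u'$ with $x_j\neq0$. Then $\partial_tP$ would have at least $D/2$ zeros, counted with multiplicity, in each of the disjoint subsets $\{P=x_j\}$ and $\{P=-x_j\}$ of $\C$. But its degree is $D-1$.

Now assume that $\partial_jP\neq0$. Then $\partial_ty_j=\partial_jf^1_1$ has weight $\delta-1$ and leading part $\partial_jP$. So $y_j=\frac12(w_++w_-)$ has weight at least $\delta$. By the preceding discussion, \eqref{power} holds for one of the signs, and the leading part of $y_j$ is $aQ^l$ for some constant $a\neq0$. Its $t$-derivative is not zero, and is therefore the leading part of $\partial_ty_j$. It follows that $\ell=\delta$ and
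$$a\,\partial_t(Q^l)=\partial_jP=a_1m\,Q^{m-1}\partial_jQ\pm\partial_jx_j.$$
The left-hand side has degree $\delta-1>0$ in $t$. If $\partial_jQ=0$, the right-hand side does not depend on $t$. If $\partial_jQ\neq0$, it has degree at least $\delta$ in $t$, since $m-1\geq l$. Both cases are impossible. Hence $\partial_jP=0$ for all $j\geq2$.
\hfill$\square$

\subsection{Decomposition into blocks}
We can now transfer a block of the limit to the original solution.

\begin{lemma}\label{transfer}
Suppose that $\rho<D$ and that $V'$ is an orthogonal sum of blocks of $f_\infty$. Then one of these blocks is a block of $f$.
\end{lemma}

\noindent\emph{Proof.} Fix $j\in J$ and put $s=u_j$. Let $\cR$ be the completion of $\R[t,t^{-1},u',s^{-1}]$ with respect to the weight. An element of $\cR$ is a series with only finitely many terms of weight above any given number. Let $\cR^+$ be the subring of series without negative powers of $t$, and $\cR^-$ the subring of series without positive powers of $t$. Note that the series without negative powers of $s$ form a subring of $\cL$.

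By \eqref{lead}, Lemma \ref{hensel} applies to $\partial_t\Phi$ in $\cR$. The resulting eigenvector contains no negative powers of $s$. By uniqueness in $\cL$, it is the eigenvector $(e,\xi)$ of Subsection \ref{setup}. So $(e,\xi)$ differs from $(e_1,\xi_1)$ by terms of negative weight.

It follows from \eqref{lead} that $\lambda(e_i)=\la\hh(e_i,e),\xi\ra$ has weight less than $D-\rho$ for $i\geq2$. By \eqref{rsharp}, the operators $\partial_i\Phi$ and $r(e_i,\cdot)^\sharp$ then agree up to terms of weight less than $D-\rho$. By Lemma \ref{limit}, the entries of $r$ lie in $\cR^-$, and the terms of $r$ which do not contain $t$ make up $\hh_\infty$. Consequently, $df_\infty$ has degree $D'$, and its part of degree $D'$ is
$$\sum_{i\in J}a_iu_i^{D'}\,\xi_i\otimes e_i.$$

On the other hand, since $D'\geq2$, the part of degree $D'+1$ of $\la f_\infty,\xi_j\ra$ is a linear combination of the $(D'+1)$-th powers of the parameters of the blocks. It is a non-zero multiple of $s^{D'+1}$, whose Hessian has rank one, so only one parameter occurs. Thus $s$ is, up to sign, the parameter of a block $V_0$ of $f_\infty$. We will show that
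\begin{equation}\label{claim}
(\hh-\hh_\infty)(V_0,\cdot)=0,
\end{equation}
which proves the lemma.

The operators $\partial_j\Phi$ and $r(e_j,\cdot)^\sharp$ both have the leading part $a_jD's^{D'-1}(\xi_j\otimes e_j)^\sharp$. Lemma \ref{hensel} provides an eigenvector of the first one with entries in $\cR^+$, and an eigenvector of the second one with entries in $\cR^-$. The two operators commute, so these eigenvectors coincide. We denote this vector by $\psi=(\bar e,\bar\xi)$. Its entries lie in $\cR^+\cap\cR^-$, so \emph{$\psi$ does not depend on $t$}.

The eigenvalue of $\partial_j\Phi$ on $\psi$ has weight $D-\rho$, so it differs from $\pm\lambda(e_j)$. Hence $\psi$ is orthogonal to $(e,\pm\xi)$, and \eqref{rsharp} gives
$$\hh(X,\cdot)^\sharp\,\psi=r(X,\cdot)^\sharp\,\psi\qquad\text{for all }X\in V.$$
The left-hand side has entries in $\cR^+$ and the right-hand side in $\cR^-$. So both are independent of $t$, and equal to $\hh_\infty(X,\cdot)^\sharp\,\psi$. In particular, the Hessian $B=\hh-\hh_\infty$ satisfies
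\begin{equation}\label{kernel}
B(\bar e,\cdot)=0.
\end{equation}
Moreover, $\psi$ is the eigenvector of $\hh_\infty(e_j,\cdot)^\sharp$ given by Lemma \ref{hensel}. The map $\hh_\infty(e_j,\cdot)$ vanishes on $V_0^\perp$ and only depends on $s$. So $\bar e$ takes values in $V_0$ and only depends on $s$. If $V_0$ is a line, \eqref{claim} follows from \eqref{kernel}.

Suppose that $V_0$ is a plane. Differentiating \eqref{kernel} and using the symmetry of $\nabla B$, we find
$$B(\nabla_{\bar e}\bar e,X)=-(\nabla_{\bar e}B)(\bar e,X)=-(\nabla_XB)(\bar e,\bar e)=0.$$
Since $\nabla_{\bar e}\bar e=\la\bar e,e_j\ra\,\partial_s\bar e$, this means that $B(\partial_s\bar e,\cdot)=0$. If $\partial_s\bar e$ were zero, we would have $\bar e=e_j$. Then \eqref{eig} for $\hh_\infty$ would give $\hh_\infty(e_j,Y)=0$ for all $Y\perp e_j$, contradicting $\tau\neq0$ in \eqref{H}. So $\partial_s\bar e$ is non-zero, and it is orthogonal to the unit vector $\bar e$. These two vectors span $V_0$ over the field of fractions of $\cR$, and \eqref{claim} follows.
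\hfill$\square$

\begin{proposition}\label{flat}
For every solution $f:V\to W$, the space $V$ is an orthogonal direct sum of blocks.
\end{proposition}

\noindent\emph{Proof.} We use induction on $n=\dim V$. The case $n\leq1$ is trivial. If $\deg f\leq2$, the components of $h$ are constant symmetric matrices, which commute by \eqref{Ri}. A common orthonormal eigenbasis then gives the blocks. So we may assume that we are in the situation of Subsection \ref{setup}.

It suffices to find one block $V_0$. Indeed, $f$ is then the sum of a solution on $V_0$ and a solution on $V_0^\perp$, and the induction hypothesis applies to the latter.

If $\rho<D$, we apply the induction hypothesis to $f_\infty$, and Lemma \ref{transfer} gives a block. If $\rho=D$, the only monomials which can occur in $d\hf$ are the powers of $t$ and the variables $u_2,\ldots,u_n$ themselves. Hence $h=h_0+\gamma(t)\,dt^2$, with $h_0$ constant and $\gamma$ not constant. Now Lemma \ref{separation} gives a block.
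\hfill$\square$

\begin{remark}
It is essential that $W$ is positive definite. For an arbitrary polynomial $g$ of degree $k+1$ on $\E^n$, the map $u\mapsto(g(u),g(u),u)$ is a flat, $k$-parallel immersion with flat normal connection in the Lorentzian space $(\R^{n+2},-dx_1^2+dx_2^2+\cdots+dx_{n+2}^2)$.
\end{remark}

\section{Higher order parallel submanifolds}

Combining Proposition \ref{flat} with Lemmas \ref{reduction} and \ref{separation}, we arrive at the classification.

\begin{theorem}\label{main}
An isometric immersion $F:M\to\M^N(c)$ is $k$-parallel if and only if it is locally an extrinsic product of immersions of the following types:
\begin{itemize}
\item[(i)] parallel immersions;
\item[(ii)] open parts of polynomial spirals of degree at most $k-1$;
\item[(iii)] open parts of polynomial Hopf-cylinders of degree at most $k-1$.
\end{itemize}
For $c=0$, the product is an ordinary product of submanifolds of Euclidean spaces. In particular, a higher order parallel submanifold of dimension at least three, no open part of which is a non-trivial extrinsic product, is parallel.
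\end{theorem}

\noindent\emph{Proof.} We saw in Section 2 that these products are $k$-parallel.

Conversely, let $F$ be $k$-parallel. Write $M=M_0\times U$ locally as in Lemma \ref{reduction}, and fix a slice $\{x\}\times U$. By Proposition \ref{flat}, $V$ is an orthogonal sum of blocks for the restriction $h$ of $\alpha$ to this slice. Let $V_1,\ldots,V_r$ be the blocks on which $h$ is not constant. We claim that
\begin{equation}\label{adapted}
\alpha(X,Y)=0\qquad\text{for }X\in V_i\text{ and all }Y\in TM\text{ with }Y\perp V_i.
\end{equation}

Let $s$ be the parameter of $V_i$ and put $e_1=\partial/\partial s$. By Lemma \ref{reduction}(a) and the equation of Codazzi, $\nabla\alpha$ vanishes as soon as one argument is tangent to $M_0$. So, in parallel frames along an $s$-line of the slice, $\alpha=\alpha_0+\gamma(s)\,ds^2$, with $\alpha_0$ constant and $\gamma$ a non-constant polynomial. By Lemma \ref{reduction}(c), Lemma \ref{separation} applies to this family on the whole tangent space of $M$.

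In case (i) of that lemma, $V_i$ is a line and \eqref{adapted} holds along the slice. In case (ii), the line $\R e_2$ is the orthogonal complement in $e_1^\perp$ of the subspace
$$\{Y\perp e_1\ |\ \alpha(e_1,Y)=0\}.$$
By \eqref{semi}, this subspace is invariant under all curvature operators of $M$. These are skew-symmetric and annihilate $e_1$, so they annihilate $e_2$. Thus $e_2\in V$. Since $h(e_1,Y)=\tau\la e_2,Y\ra\xi$ vanishes for all $Y\in V$ orthogonal to $V_i$, we get $V_i=\mathrm{span}\{e_1,e_2\}$. Again \eqref{adapted} holds along the slice. By Lemma \ref{reduction}(a), it holds everywhere.

We now write $M=M'\times M_1\times\cdots\times M_r$ locally, where $M_i$ is open in $V_i$ and $M'$ consists of $M_0$ and the remaining blocks. By \eqref{adapted} and Theorem \ref{moore}, $F$ is an extrinsic product of immersions of these factors.

The tensor $\nabla\alpha$ vanishes on $TM'$ along the slice, and hence everywhere by Lemma \ref{reduction}(a). By \eqref{prod}, the factor $M'$ is parallel and the other factors are $k$-parallel. The one-dimensional factors $M_i$ are therefore of type (ii). Again by \eqref{prod}, a two-dimensional factor $M_i$ has a second fundamental form of the form \eqref{H} in its own space form, with $\eta$ replaced by $\eta-H_i$. It is flat and has flat normal connection, so it is of type (iii) by Subsection \ref{hopf}.
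\hfill$\square$\medskip

We end with an application to the complex projective space $\C P^n$ of holomorphic sectional curvature $4$, with Hopf-fibration $\pi:\S^{2n+1}(1)\to\C P^n$. Let $M_i\subset\C P^{n_i}$ be Lagrangian submanifolds, where a point in $\C P^0$ is allowed and counts as parallel. Let $r_1,\ldots,r_l$ be positive numbers with $\sum r_i^2=1$. Then
$$\pi\left(r_1\,\pi^{-1}(M_1)\times\cdots\times r_l\,\pi^{-1}(M_l)\right)\subset\C P^n,\qquad n+1=\sum_i(n_i+1),$$
is a Lagrangian submanifold, called a \emph{Calabi product} of the $M_i$. The parallel Lagrangian submanifolds of $\C P^n$ are known, see \cite{NT} and \cite{DLVW}. The passage to the inverse image under $\pi$ in the proof below is the one used by Naitoh and Takeuchi \cite{NT} for $k=1$.

\begin{theorem}\label{lagr}
A Lagrangian submanifold of $\C P^n$ is $k$-parallel if and only if it is locally congruent to a Calabi product of parallel Lagrangian submanifolds and curves in $\C P^1$ whose geodesic curvature is a polynomial of degree at most $k-1$ in the arc length.
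\end{theorem}

\noindent\emph{Proof.} Let $J$ denote the complex structure. For a Lagrangian submanifold, $J$ is a parallel isomorphism between the tangent and the normal bundle. So $\nabla^k\alpha=0$ if and only if the totally symmetric form $C(X,Y,Z)=\la\alpha(X,Y),JZ\ra$ satisfies $\nabla^kC=0$.

Let $F$ be a local horizontal lift of a Lagrangian submanifold $M\subset\C P^n$. Then $z=e^{\sqrt{-1}\,\theta}F$ parametrizes the Lagrangian submanifold $\widehat M=\pi^{-1}(M)$ of $\C^{n+1}$, and identifies it locally with the Riemannian product $M\times\R$. Its cubic form $\widehat C$ agrees with $C$ on $TM$ and satisfies $\widehat C(\partial_\theta,Y,Z)=\la Y,Z\ra$. Thus $\widehat C-C$ is parallel, and $M$ is $k$-parallel in $\C P^n$ if and only if $\widehat M$ is $k$-parallel in $\C^{n+1}$. In particular, the Calabi products in the statement are $k$-parallel.

Conversely, let $M$ be $k$-parallel. By Theorem \ref{main}, $\widehat M$ is locally a product of $k$-parallel factors $\widehat M_i$, each of which is parallel or has dimension at most two. The symmetry of $\widehat C$ shows that the second fundamental form of $\widehat M_i$ takes values in $JT\widehat M_i$. Hence the spaces $T\widehat M_i\oplus JT\widehat M_i$ are constant, and they form an orthogonal decomposition of $\C^{n+1}$ into complex subspaces $\C^{n_i+1}$.

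Write $z=\sum z_i$ accordingly, so that $z_i$ immerses $\widehat M_i$. Since $Jz=\partial_\theta$ is a parallel tangent field, $Jz_i$ is tangent to $\widehat M_i$ and has constant length $r_i>0$. So $\widehat M_i$ is an open part of $r_i\,\pi^{-1}(M_i)$ for a $k$-parallel Lagrangian submanifold $M_i\subset\C P^{n_i}$. Either $M_i$ is parallel, or it is a $k$-parallel curve in $\C P^1$.
\hfill$\square$

\begin{thebibliography}{99}

\bibitem{BR} E. Backes and H. Reckziegel, \emph{On symmetric submanifolds of spaces of constant curvature}, Math. Ann. \textbf{263} (1983), 419--433.

\bibitem{DT} M. Dajczer and R. Tojeiro, \emph{Submanifold Theory: Beyond an Introduction}, Universitext, Springer, 2019.

\bibitem{D1} F. Dillen, \emph{The classification of hypersurfaces of a Euclidean space with parallel higher order fundamental form}, Math. Z. \textbf{203} (1990), 635--643.

\bibitem{D2} F. Dillen, \emph{Sur les hypersurfaces parall\`eles d'ordre sup\'erieur}, C. R. Acad. Sci. Paris S\'er. I Math. \textbf{311} (1990), 185--187.

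\bibitem{D3} F. Dillen, \emph{Hypersurfaces of a real space form with parallel higher order fundamental form}, Soochow J. Math. \textbf{18} (1992), 321--338.

\bibitem{DLVW} F. Dillen, H. Li, L. Vrancken and X. Wang, \emph{Lagrangian submanifolds in complex projective space with parallel second fundamental form}, Pacific J. Math. \textbf{255} (2012), 79--115.

\bibitem{F1} D. Ferus, \emph{Immersions with parallel second fundamental form}, Math. Z. \textbf{140} (1974), 87--93.

\bibitem{F2} D. Ferus, \emph{Symmetric submanifolds of Euclidean space}, Math. Ann. \textbf{247} (1980), 81--93.

\bibitem{FP} D. Ferus and F. Pedit, \emph{Curved flats in symmetric spaces}, Manuscripta Math. \textbf{91} (1996), 445--454.

\bibitem{KN} I. Kath and P.-A. Nagy, \emph{A splitting theorem for higher order parallel immersions}, Proc. Amer. Math. Soc. \textbf{140} (2012), arXiv:1103.1615.

\bibitem{L1} \"U. Lumiste, \emph{Small-dimensional irreducible submanifolds with parallel third fundamental form} (Russian), Tartu \"Ulik. Toimetised (1986).

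\bibitem{L2} \"U. Lumiste, \emph{Normally flat submanifolds with parallel third fundamental form}, Proc. Estonian Acad. Sci. Phys. Math. \textbf{38} (1989).

\bibitem{L3} \"U. Lumiste, \emph{Three-dimensional submanifolds with parallel third fundamental form in Euclidean spaces}, Tartu \"Ulik. Toimetised (1990).

\bibitem{L4} \"U. Lumiste, \emph{Submanifolds with parallel fundamental form}, in: Handbook of Differential Geometry, Vol. I, North-Holland, 2000, 779--864.

\bibitem{Mol} R. Molzan, \emph{Extrinsische Produkte und symmetrische Untermannigfaltigkeiten in Standardr\"aumen konstanter und konstanter holomorpher Kr\"ummung}, Dissertation, K\"oln, 1983.

\bibitem{Moo} J. D. Moore, \emph{Isometric immersions of Riemannian products}, J. Differential Geom. \textbf{5} (1971), 159--168.

\bibitem{NT} H. Naitoh and M. Takeuchi, \emph{Totally real submanifolds and symmetric bounded domains}, Osaka J. Math. \textbf{19} (1982), 717--731.

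\bibitem{Tak} M. Takeuchi, \emph{Parallel submanifolds of space forms}, in: Manifolds and Lie Groups, Birkh\"auser, 1981, 429--447.

\bibitem{Tan} S. Tanno, \emph{Curvature tensors and covariant derivatives}, Ann. Mat. Pura Appl. (4) \textbf{96} (1972), 233--241.

\bibitem{V} J. Van der Veken, \emph{Higher order parallel surfaces in Bianchi-Cartan-Vranceanu spaces}, Results Math. \textbf{51} (2008), 339--359, arXiv:math/0604541.

\end{thebibliography}

\end{document}
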